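\documentclass[12pt]{amsart}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{theorem}{section}

\newcommand{\Sk}{\operatorname{Sk}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\an}{\mathrm{an}}

\begin{document}

\title{Essential skeleta of maximally unipotent Calabi--Yau threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine whether maximally unipotent monodromy forces the essential skeleton of a degeneration of simply connected Calabi--Yau threefolds to be a sphere. It does when the Euler characteristic is nonzero or the degeneration has a section. In general the skeleton is a lens space, and we construct examples with fundamental groups of orders $2$, $4$, and $8$. Semistability therefore cannot be replaced by unipotence of the monodromy in the skeletal form of the Kontsevich--Soibelman conjecture.
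\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Kontsevich and Soibelman~\cite{KS} attached a polyhedron $\Sk(X)$, now called the essential skeleton, to a Calabi--Yau variety $X$ over $K=\mathbf C((t))$. For a maximal degeneration, they conjectured that it is homeomorphic to the Gromov--Hausdorff limit of the rescaled Ricci-flat metrics. That limit is expected to be a sphere when the fibers are simply connected with holonomy $\mathrm{SU}(n)$. Nicaise and Xu~\cite{NX} identified the skeleton with the dual complex of a minimal dlt model and computed its rational homology. Koll\'ar and Xu~\cite{KX} proved that it is a sphere in dimension three when the special fiber of that model is reduced, which is the case if $X$ has semistable reduction.

Semistability is a condition on models. The hypothesis customary in mirror symmetry is a condition on cohomology, namely that the monodromy be maximally unipotent. Torsors under elliptic curves show that the two conditions differ, but in those examples the skeleton is still a circle. We show that the difference does affect the topology of the skeleton, even for simply connected varieties, and we describe its effect in dimension three:

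\begin{theorem} \label{thm:main}
Let $X$ be a maximally unipotent degeneration of simply connected Calabi--Yau threefolds (see Definition~\ref{def:mum}). Then $\Sk(X)$ is homeomorphic to a lens space, and the order of its fundamental group divides the degree of every closed point of $X$. If $X$ has a zero-cycle of degree one, or if the fibers have nonzero Euler characteristic, then $\Sk(X)$ is homeomorphic to $S^3$.
\end{theorem}

\begin{theorem} \label{thm:example}
For each $m\in\{2,4,8\}$, there is a maximally unipotent degeneration $X$ of simply connected Calabi--Yau threefolds with $\pi_1(\Sk(X))\simeq\mathbf Z/m\mathbf Z$. In particular, $\mathbf{RP}^3$ occurs as such a skeleton.
\end{theorem}

The examples are twists of the threefolds of Gross and Popescu~\cite{GPo}, by the free group action studied by Gross and Pavanelli~\cite{GPa}. Twisting a degeneration by an automorphism is a standard operation, but it usually destroys unipotence. Here the automorphism is invisible in rational cohomology and nevertheless moves every point of the Berkovich space.

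\begin{corollary}
There are maximally unipotent degenerations $X$ and $X'$ of simply connected Calabi--Yau threefolds such that $X'$ is a finite base change of $X$ and $\Sk(X)$ is not homotopy equivalent to $\Sk(X')$. Consequently, maximal unipotence does not imply that the essential skeleton is homeomorphic to the Gromov--Hausdorff limit.
\end{corollary}
\begin{proof}
Take $X$ from Theorem~\ref{thm:example}, and let $X'$ be a finite base change with a rational point. Then $\Sk(X')$ is a sphere by Theorem~\ref{thm:main}, while $\Sk(X)$ is not simply connected. Choose a polarization of $X$ and pull it back to $X'$. The two families then consist of the same Ricci-flat manifolds, so any Gromov--Hausdorff limit of one is a limit of the other. It cannot be homeomorphic to both skeleta.
\end{proof}

These results do not settle the sphere conjecture for \emph{semistable} degenerations, which is its principal form. Our examples have spherical skeleta after a finite base change.

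\subsection*{Conventions and notation}

A \emph{degeneration} is a smooth, projective, geometrically connected $K$-scheme obtained by completing an algebraic family over a punctured smooth complex curve at the puncture. We write $X_t$ for a complex fiber near the puncture and $T$ for the monodromy operator on $H^\ast(X_t,\mathbf Q)$. We call a degeneration \emph{Calabi--Yau} if its canonical bundle is trivial, and \emph{simply connected} if $X_t$ is. It is \emph{semistable} if it has a regular projective model over $\mathbf C[[t]]$ whose special fiber is reduced with simple normal crossings.

We write $K(d)=\mathbf C((t^{1/d}))$ and $X(d)=X\otimes_K K(d)$. The symbol $X^{\an}$ denotes the topological space underlying the Berkovich analytification of $X$. The sphere $S^3$ counts as a lens space.

\begin{definition} \label{def:mum}
A degeneration of dimension $n$ is \emph{maximally unipotent} if $T$ is unipotent on all of $H^\ast(X_t,\mathbf Q)$ and $(T-1)^n\neq0$ on $H^n(X_t,\mathbf Q)$.
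\end{definition}

\section{A preliminary reduction}
\label{sec:reduction}

Let $X$ be a Calabi--Yau degeneration of dimension $n$. By the semistable reduction theorem, we can choose $d$ such that $X'=X(d)$ is semistable, and we can take $d$ divisible by any given integer. Let $\Gamma=\Gal(K(d)/K)$, a cyclic group of order $d$. We will use the following known results.

\begin{enumerate}[label=(\roman{*})]
\item \label{fact:retract}
The skeleton $\Sk(X)$ is a compact polyhedron of dimension at most $n$, with a canonical piecewise linear structure~\cite{KS,MN}. It is a deformation retract of $X^{\an}$~\cite{NX}.

\item \label{fact:quotient}
The projection $X'^{\an}\rightarrow X^{\an}$ is the quotient by $\Gamma$, and it carries $\Sk(X')$ onto $\Sk(X)$~\cite{NX}. Since the skeleton and its piecewise linear structure are canonical, $\Gamma$ acts piecewise linearly on $\Sk(X')$, and
\begin{equation*}
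\Sk(X)=\Sk(X')/\Gamma .
\end{equation*}
This holds for every $d$, whether or not $X(d)$ is semistable.

\item \label{fact:weight}
There is an isomorphism of $H^i(\Sk(X'),\mathbf Q)$ with the weight zero part $W_0H^i(X_t,\mathbf Q)$ of the limit mixed Hodge structure. Under this isomorphism a generator of $\Gamma$ acts as $T$~\cite{Berkovich}.

\item \label{fact:sphere}
If $n=3$, if $X$ is simply connected, and if $\Sk(X')$ has dimension $3$, then $\Sk(X')$ is homeomorphic to $S^3$~\cite{KX}.
\end{enumerate}

Recall also that, when $T$ is unipotent, the weight filtration is the monodromy filtration of $\log T$. Therefore:
\begin{equation} \label{eqn:weight}
W_0H^n(X_t,\mathbf Q)=(T-1)^nH^n(X_t,\mathbf Q)
\end{equation}

By~\ref{fact:quotient}, both theorems are statements about the action of $\Gamma$ on $\Sk(X')$. We study its stabilizers in Section~\ref{sec:pi1} and prove Theorem~\ref{thm:main} in Section~\ref{sec:lens}. The last two sections construct the examples.

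\section{The fundamental group of the skeleton}
\label{sec:pi1}

In this section, $X$ is a simply connected Calabi--Yau degeneration of any dimension. We keep the notation of Section~\ref{sec:reduction}, and we write $H\subset\Gamma$ for the subgroup generated by the stabilizers of the points of $\Sk(X')$.

\begin{lemma} \label{lem:armstrong}
The spaces $X'^{\an}$ and $\Sk(X')$ are simply connected, and $\pi_1(\Sk(X))\simeq\Gamma/H$.
\end{lemma}
\begin{proof}
Let $X'_0$ be the special fiber of a semistable model of $X'$, which we may take to be algebraic, and let $D$ be its dual complex. The specialization map $X_t\rightarrow X'_0$ is proper and surjective, with connected fibers because $X'_0$ is reduced with normal crossings. It therefore induces a surjection of fundamental groups. The group $\pi_1(X'_0)$ surjects in turn onto $\pi_1(D)$, since every edge path in $D$ lifts to a path through the corresponding components. Thus $D$ is simply connected. But $D$ is a deformation retract of $X'^{\an}$, as is $\Sk(X')$, so we have the first claim.

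By~\ref{fact:quotient}, we can triangulate $\Sk(X')$ so that $\Gamma$ acts simplicially. Armstrong's theorem~\cite{Armstrong} says that the fundamental group of the quotient of a simply connected complex by a simplicial action is the quotient of the group by the subgroup generated by the stabilizers. This gives the second claim.
\end{proof}

We will need the explicit form of Armstrong's isomorphism. Fix $b\in\Sk(X')$. The class of $\gamma\in\Gamma$ corresponds to the image in $\Sk(X)$ of any path in $\Sk(X')$ from $b$ to $\gamma b$.

\begin{lemma} \label{lem:stabilizers}
The stabilizer of every point of $X'^{\an}$ is contained in $H$.
\end{lemma}
\begin{proof}
Suppose $\gamma$ fixes $x\in X'^{\an}$, and choose a path $c$ from $b$ to $x$. Following $c$ by the reverse of $\gamma c$ gives a path from $b$ to $\gamma b$. Its image in $X^{\an}$ is a path followed by its own reverse, hence a null-homotopic loop. Since $X'^{\an}$ is simply connected, the same is true of the image of any path from $b$ to $\gamma b$, and in particular of one contained in $\Sk(X')$. By~\ref{fact:retract}, that loop is already null-homotopic in $\Sk(X)$. Therefore $\gamma$ is trivial in $\Gamma/H$.
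\end{proof}

\begin{corollary} \label{cor:index}
The group $\pi_1(\Sk(X))$ is finite cyclic, and its order divides the degree of every closed point of $X$.
\end{corollary}
\begin{proof}
A closed point of degree $e$ has residue field $K(e)$. There are $\gcd(d,e)$ points of $X'$ above it, and $\Gamma$ permutes them transitively. These are also points of $X'^{\an}$, so $H$ contains a subgroup of index $\gcd(d,e)$ in $\Gamma$, by Lemma~\ref{lem:stabilizers}. Thus $[\Gamma:H]$ divides $e$.
\end{proof}

\begin{corollary} \label{cor:euler}
If $T$ is unipotent and $\chi(X_t)\neq0$, then $\Sk(X)$ is simply connected.
\end{corollary}
\begin{proof}
Choose a regular projective model of $X$ whose special fiber $\sum N_iE_i$ has simple normal crossings support. Let $E_i^\circ$ be the complement in $E_i$ of the other components. A'Campo's formula~\cite{ACampo} reads:
\begin{equation*}
\sum_j(-1)^j\tr\bigl(T\mid H^j(X_t,\mathbf Q)\bigr)=\sum_{N_i=1}\chi(E_i^\circ)
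\end{equation*}
The left side is $\chi(X_t)$ because $T$ is unipotent. Hence some component has multiplicity one, and $X$ has a $K$-point by Hensel's lemma. We conclude by Corollary~\ref{cor:index}.
\end{proof}

\section{Lens spaces}
\label{sec:lens}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By~\eqref{eqn:weight} and~\ref{fact:weight}, the group $H^3(\Sk(X'),\mathbf Q)$ is nonzero. Therefore $\Sk(X')$ has dimension $3$, and it is a sphere by~\ref{fact:sphere}. A generator of $\Gamma$ acts on its top cohomology as $T$ does, so it acts unipotently and hence trivially. That is, $\Gamma$ preserves the orientation.

Every triangulation of a $3$-manifold is combinatorial. The link of a point of $\Sk(X')/\Gamma$ is therefore the quotient of $S^2$ by a finite group of orientation-preserving piecewise linear homeomorphisms. Such a quotient is a closed orientable surface with vanishing first Betti number, hence a sphere. It follows that $\Sk(X)$ is a closed $3$-manifold.

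Its fundamental group is finite cyclic by Corollary~\ref{cor:index}. By Perelman's elliptization theorem (see~\cite{MT}), a closed $3$-manifold with finite cyclic fundamental group is a lens space. The remaining assertions are Corollaries~\ref{cor:index} and~\ref{cor:euler}.
\end{proof}

\section{Twists}
\label{sec:twists}

The next lemma reduces Theorem~\ref{thm:example} to finding a suitable automorphism. Note that maximality of the degeneration is part of its conclusion, so we will not have to compute any monodromy.

\begin{lemma} \label{lem:twist}
Let $Y$ be a semistable degeneration of simply connected Calabi--Yau threefolds. Let $g$ be an automorphism of order $m>1$ of the algebraic family defining $Y$, over its base. Assume that
\begin{enumerate}[label=(\alph{*})]
\item \label{hyp:trivial} $g$ acts trivially on $H^\ast(Y_t,\mathbf Q)$, and
\item \label{hyp:free} the group generated by $g$ acts freely on $Y^{\an}$.
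\end{enumerate}
Then there is a maximally unipotent degeneration $X$ of simply connected Calabi--Yau threefolds with $X(m)\simeq Y(m)$ and $\pi_1(\Sk(X))\simeq\mathbf Z/m\mathbf Z$.
\end{lemma}
\begin{proof}
Let $\gamma$ generate $\Gal(K(m)/K)$, and define:
\begin{equation*}
X=Y(m)\big/\langle g\otimes\gamma\rangle
\end{equation*}
By Galois descent, $X$ is smooth and projective over $K$, and $X(m)\simeq Y(m)$. Its canonical bundle is trivial because it becomes trivial over $K(m)$. The same construction can be made over the base curve, using an $m$-th root of a local parameter, so $X$ is a degeneration in our sense. It has the same complex fibers as $Y$.

The monodromy of $X$ is the monodromy of $Y$ composed with the action of a power of $g$. The former is unipotent because $Y$ is semistable, and the latter is trivial by~\ref{hyp:trivial}. Thus the monodromy of $X$ is unipotent.

The projection $X(m)^{\an}=Y(m)^{\an}\rightarrow Y^{\an}$ intertwines $g\otimes\gamma$ with $g$. It follows from~\ref{hyp:free} that
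\begin{equation} \label{eqn:free}
\Gal(K(m)/K)\text{ acts freely on }X(m)^{\an}.
\end{equation}
In particular, $m$ divides the Euler characteristic of the compact polyhedron $\Sk(X(m))$.

By~\ref{fact:quotient} and~\ref{fact:weight}, applied to $X(m)$, the rational cohomology of that polyhedron embeds in $W_0H^\ast(X_t,\mathbf Q)$. The dimension of $W_0H^i$ is at most $h^i(X_t,\mathcal O)$. This number vanishes for $i=1$ because $X_t$ is simply connected, for $i=2$ by Serre duality, and for $i>3$. If $W_0H^3$ vanished as well, then $\Sk(X(m))$ would have Euler characteristic $1$, which is not divisible by $m$. Hence $W_0H^3\neq0$, and $X$ is maximally unipotent by~\eqref{eqn:weight}.

Finally, choose $d$ in Section~\ref{sec:reduction} to be a multiple of $m$. By~\eqref{eqn:free}, every element of $\Gamma$ that fixes a point of $X'^{\an}$ has trivial image in $\Gal(K(m)/K)$. Therefore $m$ divides $[\Gamma:H]$. On the other hand, $Y$ has a $K$-point because it is semistable, so $X$ has a $K(m)$-point. Corollary~\ref{cor:index} then shows that $[\Gamma:H]$ divides $m$. Lemma~\ref{lem:armstrong} completes the proof.
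\end{proof}

\section{A counterexample: four quadrics}
\label{sec:example}

Index the coordinates $x_i$ of $\mathbf P^7$ by $i\in\mathbf Z/8\mathbf Z$, and let $\sigma$ be the cyclic shift $x_i\mapsto x_{i+1}$. For $y=(y_1:y_2:y_3)\in\mathbf P^2$, set:
\begin{equation} \label{eqn:quadrics}
f_i=y_1y_3\,(x_i^2+x_{i+4}^2)-y_2^2\,(x_{i+1}x_{i+7}+x_{i+3}x_{i+5})+(y_1^2+y_3^2)\,x_{i+2}x_{i+6}
\end{equation}
We have $f_{i+4}=f_i$, so these are four quadrics, permuted cyclically by $\sigma$. Let $V_y\subset\mathbf P^7$ be their intersection.

\begin{theorem}[{Gross--Popescu \cite[Section~6]{GPo}}] \label{thm:GP}
For general $y$, the variety $V_y$ is a complete intersection threefold whose only singularities are $64$ ordinary double points. It contains a pencil of $(1,8)$-polarized abelian surfaces, each invariant under the Heisenberg group and in particular under $\sigma$. Blowing up a smooth member $A$ of the pencil gives a projective small resolution $\widetilde V_y\rightarrow V_y$. This is a Calabi--Yau threefold with $h^{1,1}=h^{2,1}=2$.
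\end{theorem}

Since $A$ is invariant, $\sigma$ lifts to $\widetilde V_y$. The complete intersection $V_y$ is simply connected by the Lefschetz theorem. It is obtained from $\widetilde V_y$ by collapsing finitely many disjoint $2$-spheres, so $\widetilde V_y$ is simply connected too.

Now let $y$ move along a general line through $(1:0:0)$, punctured at that point. After passing to a finite cover of the line, we can choose the surface $A$ over the generic point. After a further finite cover, the resulting degeneration of the threefolds $\widetilde V_y$ is semistable. Call this degeneration $Y$. It comes with an action of $\sigma$ and an equivariant morphism $Y\rightarrow\mathbf P^7_K$.

\begin{lemma} \label{lem:free}
The group $\langle\sigma\rangle\simeq\mathbf Z/8\mathbf Z$ acts freely on $Y^{\an}$, and on $Y_t$ for $t$ near the puncture.
\end{lemma}
\begin{proof}
Every nontrivial subgroup contains $\sigma^4$, so it is enough to consider that element. Normalize $y_1=1$, and let $\mathscr V\subset\mathbf P^7_{\mathbf C[[t]]}$ be the closed subscheme defined by~\eqref{eqn:quadrics}. Since $y_2$ and $y_3$ vanish at $t=0$, its special fiber is:
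\begin{equation*}
\mathscr V_0=\{x_0x_4=x_1x_5=x_2x_6=x_3x_7=0\}
\end{equation*}
This is a union of sixteen coordinate subspaces $P_I\simeq\mathbf P^3$. Here $I\subset\mathbf Z/8\mathbf Z$ contains exactly one element of each pair $\{i,i+4\}$, and $P_I$ is defined by the vanishing of the coordinates outside $I$. The involution $\sigma^4$ carries $P_I$ to $P_{I+4}$. But $I+4$ is the complement of $I$, so these two subspaces are disjoint. Every point of the scheme $\mathscr V_0$, closed or not, lies on some $P_I$, and therefore none is fixed by $\sigma^4$.

Since $\mathscr V$ is proper, every point of $Y^{\an}$ has a center on $\mathscr V_0$. The resulting map $Y^{\an}\rightarrow\mathscr V_0$ is equivariant, so $\sigma^4$ has no fixed point on $Y^{\an}$.

For the second claim, the fixed locus of $\sigma^4$ in the algebraic family of the $V_y$ is proper over the base. It misses the special fiber, so it misses the nearby fibers. The action on their resolutions is then free as well.
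\end{proof}

The following fact is known from the study of the quotient of $\widetilde V_y$ by the Heisenberg group (see~\cite{GPa}). We include the short proof.

\begin{lemma} \label{lem:trivial}
The automorphism $\sigma$ acts trivially on $H^\ast(Y_t,\mathbf Q)$.
\end{lemma}
\begin{proof}
By Theorem~\ref{thm:GP}, the Betti numbers of $Y_t$ are $1,0,2,6,2,0,1$. The automorphism $\sigma$ fixes the pullback $h$ of the hyperplane class, and it fixes the relatively ample class $\xi$ of the blowup of $A$. An exceptional curve has degree zero with respect to $h$ and positive degree with respect to $\xi$. These two nonzero classes are therefore independent, and they span $H^2$. Thus $\sigma$ acts trivially on $H^2$, and on $H^4$ by Poincar\'e duality.

Since $\sigma$ has no fixed points by Lemma~\ref{lem:free}, the Lefschetz formula gives:
\begin{equation*}
0=1+2-\tr\bigl(\sigma\mid H^3(Y_t,\mathbf Q)\bigr)+2+1
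\end{equation*}
An operator of finite order with trace $6$ on a space of dimension $6$ is the identity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:example}]
The automorphism $g=\sigma^{8/m}$ of $Y$ has order $m$. It satisfies hypothesis~\ref{hyp:trivial} of Lemma~\ref{lem:twist} by Lemma~\ref{lem:trivial}, and hypothesis~\ref{hyp:free} by Lemma~\ref{lem:free}. The twist $X$ is therefore maximally unipotent, with $\pi_1(\Sk(X))\simeq\mathbf Z/m\mathbf Z$. By Theorem~\ref{thm:main}, its skeleton is a lens space, and for $m=2$ that lens space is $\mathbf{RP}^3$.
\end{proof}

\begin{remark}
Consistently with Theorem~\ref{thm:main}, the fibers in these examples have Euler characteristic zero. By Corollary~\ref{cor:index}, every closed point of $X$ has degree divisible by $m$. In particular, $X$ has no proper flat model with reduced special fiber, even though its monodromy is unipotent.
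\end{remark}

\begin{thebibliography}{GPo01}

\bibitem[A'C75]{ACampo}
N.~A'Campo, \emph{La fonction z\^eta d'une monodromie}, Comment. Math. Helv. \textbf{50} (1975), 233--248.

\bibitem[Arm65]{Armstrong}
M.~A. Armstrong, \emph{On the fundamental group of an orbit space}, Proc. Cambridge Philos. Soc. \textbf{61} (1965), 639--646.

\bibitem[Ber09]{Berkovich}
V.~G. Berkovich, \emph{A non-Archimedean interpretation of the weight zero subspaces of limit mixed Hodge structures}, Algebra, arithmetic, and geometry: in honor of Yu.~I. Manin, Vol.~I, Progr. Math., vol.~269, Birkh\"auser, 2009, pp.~49--67.

\bibitem[GPa08]{GPa}
M.~Gross and S.~Pavanelli, \emph{A Calabi--Yau threefold with Brauer group $(\mathbf Z/8\mathbf Z)^2$}, Proc. Amer. Math. Soc. \textbf{136} (2008), 1--9.

\bibitem[GPo01]{GPo}
M.~Gross and S.~Popescu, \emph{Calabi--Yau threefolds and moduli of abelian surfaces~I}, Compositio Math. \textbf{127} (2001), 169--228.

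\bibitem[KS06]{KS}
M.~Kontsevich and Y.~Soibelman, \emph{Affine structures and non-Archimedean analytic spaces}, The unity of mathematics, Progr. Math., vol.~244, Birkh\"auser, 2006, pp.~321--385.

\bibitem[KX16]{KX}
J.~Koll\'ar and C.~Xu, \emph{The dual complex of Calabi--Yau pairs}, Invent. Math. \textbf{205} (2016), 527--557.

\bibitem[MN15]{MN}
M.~Musta\c{t}\u{a} and J.~Nicaise, \emph{Weight functions on non-Archimedean analytic spaces and the Kontsevich--Soibelman skeleton}, Algebr. Geom. \textbf{2} (2015), 365--404.

\bibitem[MT07]{MT}
J.~Morgan and G.~Tian, \emph{Ricci flow and the Poincar\'e conjecture}, Clay Mathematics Monographs, vol.~3, Amer. Math. Soc., 2007.

\bibitem[NX16]{NX}
J.~Nicaise and C.~Xu, \emph{The essential skeleton of a degeneration of algebraic varieties}, Amer. J. Math. \textbf{138} (2016), 1645--1667.

\end{thebibliography}

\end{document}
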